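\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{\bf Prigogine-Defay ratio of black holes near the Davies line\\ and the singularities of thermodynamic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The divergence of the heat capacity of a black hole is studied for an arbitrary analytic fundamental relation with any number of charges. The Prigogine-Defay ratio $\Pi$, once reported to take glassy values for the RN-AdS black hole, is known to tend to unity at the Davies temperature $T_D$. We determine how it leaves this value. For the two black holes that share the same temperature and potentials, we prove that to leading order $\Pi-1=8RC_Q(T/T_D-1)^2$, where $R$ is the Ruppeiner curvature and $C_Q$ is the heat capacity at fixed charges. We also obtain a necessary and sufficient condition for the curvature to diverge, together with the amplitude of the divergence. For one charge and a simple pole of the heat capacity, $R$ has a double pole if the Davies line is curved in the plane of intensive variables. It has a simple pole if the line is curved only in the plane of extensive variables, and it is regular if the line is straight in both. As an application we prove that $R\to+\infty$ on the entire Davies surface of Kerr-Newman-AdS black holes with $|\Omega|l<1$.
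\end{abstract}

\section{Introduction}

A black hole carries a temperature and an entropy, and its response functions can be computed like those of any other substance. Davies noticed that some of them become infinite on certain curves in the space of states \cite{Davies}. In AdS space such a curve separates small, unstable black holes from large, stable ones \cite{HP}. What happens on this curve has been examined mainly with two tools.

The first is Ehrenfest's scheme, whose outcome is summarised by the Prigogine-Defay (PD) ratio $\Pi$. Banerjee, Ghosh and Roychowdhury \cite{BGR} evaluated it numerically for the RN-AdS black hole, using points on either side of the divergence. For a range of charges they found values between 2 and 5, as in glasses \cite{Jackle}, and proposed a glassy transition. Analytic treatments then gave $\Pi=1$ at the divergence itself \cite{BMR,BR}, and this value was shown to be model independent \cite{Univ}. It is still used as a test of the order of a transition \cite{Ali,Panah}. The critical exponents are model independent as well \cite{MSM}, in keeping with the older view that a Davies point is a turning point of a family of equilibria \cite{KOK}. These results leave open whether a departure of $\Pi$ from unity carries any information.

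The second tool is the geometry of the state space \cite{Wein,Rupp}. For RN-AdS the Ruppeiner curvature $R$ diverges together with the heat capacity at constant potential \cite{ABP,BGR}. General explanations rest on the fact that the determinant of the metric appears in the denominator of $R$ \cite{BN,MM,Dolan}. The most recent result of this kind \cite{ZZZ} also gives the order of the pole, for the normalised curvature of a two variable system with vanishing $C_V$ and under a condition that keeps the numerator away from zero. The numerator can vanish, however. For singly spinning Myers-Perry black holes the expected double pole is only a simple one, and the Weinhold curvature has no pole at all \cite{AP}.

In this paper we show that the shape of the Davies line settles both questions. We first obtain the leading correction to $\Pi=1$ for a general black hole, and the exact ratio for RN-AdS. The latter passes through the whole glassy range at every nonzero potential.

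We next classify the singularities of the curvature by the bending of the Davies line, drawn once in intensive and once in extensive variables, and compute their amplitudes. Comparison of the two calculations gives a relation without free parameters, eq.~(\ref{main}), between the PD ratio and the Ruppeiner curvature. The closest mathematical work concerns general metrics whose determinant has a simple zero. For these, Kossowski and Kriele gave intrinsic conditions, called II- and III-flatness, for the curvature to extend across the degenerate set \cite{KK}. The description of the spinodal as a caustic is also known \cite{NO,XX}. To our knowledge the thermodynamic criterion, the amplitudes and the relation (\ref{main}) are new.

The paper is arranged as follows. Section 2 sets up the thermodynamics. The PD ratio is analysed in section 3, and the state space geometry and its applications in section 4. Section 5 discusses the results and their limits. The proofs are given in three appendices.

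\section{Thermodynamics of a black hole near the Davies line}

Consider a family of black holes with charges $Q_a$, $a=1,\dots,N$, which may include angular momenta. We assume that $M(S,Q)$ is real analytic and that $T>0$. The first law is
\begin{equation}
dM=T\,dS+\Phi_a\,dQ_a ,
\end{equation}
with repeated indices summed. The AdS radius $l$ and Boltzmann's constant are set to 1.

Where $\partial^2M/\partial Q_a\partial Q_b$ is invertible we may use $(S,\Phi)$ as coordinates. The enthalpy $H(S,\Phi)=M-\Phi_aQ_a$ gives $T=\partial H/\partial S$ and $Q_a=-\partial H/\partial\Phi_a$, so that
\begin{equation}
dT=E\,dS+A_a\,d\Phi_a,\qquad dQ_a=-A_a\,dS+K_{ab}\,d\Phi_b .
\label{diff}
\end{equation}
Here $K_{ab}$ is the adiabatic capacitance matrix, whose inverse we write as $K^{ab}$. The two heat capacities follow from (\ref{diff}),
\begin{equation}
\frac{T}{C_\Phi}=E,\qquad \frac{T}{C_Q}=E+K^{ab}A_aA_b .
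\label{heat}
\end{equation}
So do the susceptibilities $\chi=\partial(S,Q)/\partial(T,\Phi)$,
\begin{equation}
\chi_{TT}=\frac1E,\qquad \chi_{Ta}=-\frac{A_a}{E},\qquad \chi_{ab}=K_{ab}+\frac{A_aA_b}{E}.
\label{chi}
\end{equation}
For one charge these are $C_\Phi/T$, $Q\beta$ and $Q\kappa$, where $\beta=Q^{-1}(\partial Q/\partial T)_\Phi$ and $\kappa=Q^{-1}(\partial Q/\partial\Phi)_T$ play the roles of expansivity and compressibility.

Let a dot denote $\partial/\partial S$ at fixed $\Phi$. We call a state an \emph{ordinary Davies point} if $E=0$ and $\dot E\neq0$, so that $C_\Phi$ has a simple pole. Nearby, $E=0$ defines a hypersurface $S=S_D(\Phi)$, which for one charge is the Davies line. We put
\begin{equation}
T_D(\Phi)=T(S_D(\Phi),\Phi),\qquad \epsilon=\frac{T}{T_D(\Phi)}-1 .
\end{equation}
Write $\partial_a=\partial/\partial\Phi_a$. Symmetry of the third derivatives of $H$ gives $\partial_aE=\dot A_a$ and $\partial_bA_a=-\dot K_{ab}$. Hence $\partial_aS_D=-\dot A_a/\dot E$, and
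\begin{equation}
\partial_aT_D=A_a,\qquad \partial_a\partial_bT_D=-\dot K_{ab}-\frac{\dot A_a\dot A_b}{\dot E}.
\label{TD}
\end{equation}
The quantity that will govern both $\Pi$ and $R$ is the trace
\begin{equation}
L=K^{ab}\partial_a\partial_bT_D=-\frac{\partial}{\partial S}\ln|\det K|-\frac{K^{ab}\dot A_a\dot A_b}{\dot E},
\label{L}
\end{equation}
evaluated at the Davies point. For one charge, $L=T_D''/K$.

At fixed $\Phi$ we have
\begin{equation}
T-T_D=\tfrac12\dot E\,(S-S_D)^2+O\big((S-S_D)^3\big).
\label{fold}
\end{equation}
Thus on one side of $T_D$ there are two nearby black holes with the same $(T,\Phi)$, a small one (labelled 1) and a large one (labelled 2). On the other side there are none.

For the four dimensional RN-AdS black hole with horizon radius $r$,
\begin{equation}
S=\pi r^2,\quad Q=\Phi r,\quad T=\frac{1-\Phi^2+3r^2}{4\pi r},\quad T_D=\frac{\sqrt{3(1-\Phi^2)}}{2\pi}.
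\label{RN}
\end{equation}
Its Davies points lie at $3r^2=1-\Phi^2$ and are all ordinary.

\section{Analysis of the transition using the Prigogine-Defay ratio}

Let $\Delta$ denote the value in state 2 minus that in state 1. We define
\begin{equation}
\Pi=\frac{\Delta\chi_{TT}\;K^{ab}\Delta\chi_{ab}}{K^{ab}\,\Delta\chi_{Ta}\,\Delta\chi_{Tb}},
\label{PD}
\end{equation}
with $K^{ab}$ taken at the Davies point. For one charge $K$ cancels and
\begin{equation}
\Pi=\frac{\Delta(C_\Phi/T)\,\Delta(Q\kappa)}{[\Delta(Q\beta)]^2}.
\end{equation}
This is the usual ratio $\Delta C_\Phi\Delta\kappa/[TQ(\Delta\beta)^2]$ whenever the two states have the same $T$ and $Q$, as they do in Ehrenfest's original setting. Eq.~(\ref{PD}) is our extension to several charges, and it is invariant under their linear recombination.

As in Ehrenfest's scheme, we compare states with the same temperature and potentials. Consider an ordinary Davies point at which $C_Q$ is finite. The small and large black holes then satisfy (see Appendix A)
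\begin{equation}
\Pi=1-2\,C_QL\,\epsilon+O(\epsilon^2),
\label{PDlaw}
\end{equation}
with $C_Q$ evaluated at the Davies point. For one charge, (\ref{heat}) and (\ref{TD}) reduce this to
\begin{equation}
\Pi=1-\frac{2\,T_D''}{(T_D')^2}\,(T-T_D)+O\big((T-T_D)^2\big).
\label{PDone}
\end{equation}
The first term is the known result. Ehrenfest's equations involve the slope of the Davies line, and the new term shows that their mismatch measures its curvature.

For RN-AdS the ratio can be found at all temperatures. The Gibbs free energies of the two black holes are the stationary values in $r$ of
\begin{equation}
\tfrac12\left[(1-\Phi^2)r-2\pi Tr^2+r^3\right].
\end{equation}
The stationary points are $r_{1,2}=(2\pi T\mp\sqrt W)/3$, with $W=4\pi^2T^2-3(1-\Phi^2)$. Therefore
\begin{equation}
\Delta G=\frac32\int_{r_1}^{r_2}(r-r_1)(r-r_2)\,dr=-\frac{2}{27}W^{3/2}.
\end{equation}
Since $\chi$ is minus the Hessian of $G(T,\Phi)$, we have $\Delta\chi_{ij}=(\partial_iW\partial_jW+2W\partial_i\partial_jW)/(18\sqrt W)$ for $i,j\in\{T,\Phi\}$. Substitution in (\ref{PD}) yields
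\begin{align}
\Pi&=\left(1+\frac{W}{4\pi^2T^2}\right)\left(1+\frac{W}{3\Phi^2}\right)\nonumber\\
&=\left(2-\frac{T_D^2}{T^2}\right)\left[1+\frac{1-\Phi^2}{\Phi^2}\left(\frac{T^2}{T_D^2}-1\right)\right].
\label{exact}
\end{align}
Its expansion is $1+2\epsilon/\Phi^2+O(\epsilon^2)$, in agreement with (\ref{PDone}).

For every $0<|\Phi|<1$ the function (\ref{exact}) increases strictly from 1 to infinity as $T$ rises from $T_D$. Each value between 2 and 5 is therefore attained, at a temperature where both branches are analytic. For example, $\Phi=1/2$ gives $\Pi=5/2$ at $T^2=\frac43T_D^2$. A value in this range is thus no evidence of a glass. The pairs used in \cite{BGR} were taken at fixed charge, with $T$ and $Q$ outside the differences. Appendix A shows that the excess over unity vanishes quadratically with the distance of the points in that convention too.

The limit $\Pi\to1$ is likewise no evidence of a second order transition. It only expresses the fact that the divergent part of (\ref{chi}) has rank one.

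\section{Study of the singularity using state space geometry}

The Ruppeiner and Weinhold metrics both have the form
\begin{equation}
g_{ij}=\frac{\partial^2\psi}{\partial x^i\partial x^j}=\frac{\partial y_i}{\partial x^j},\qquad y_i=\frac{\partial\psi}{\partial x^i},
\end{equation}
with extensive variables $x$ and intensive variables $y$. For the Ruppeiner metric $\psi=-S$, $x=(M,Q)$ and $y=(-1/T,\Phi/T)$. For the Weinhold metric $\psi=M$, $x=(S,Q)$ and $y=(T,\Phi)$. In our sign convention a sphere has positive curvature.

We state the result for any analytic $\psi$, and allow $\det g$ to vanish to any order $m\geq1$. Suppose that near a given point
\begin{equation}
\det g=u^m\times(\text{a nonvanishing analytic function}),\qquad du\neq0,
\label{hyp}
\end{equation}
with $u$ analytic. Suppose also that the metric $h$ induced on the Davies surface $D=\{u=0\}$ is nondegenerate. Then $y$ maps $D$ locally onto a hypersurface $D^*=\{\sigma(y)=0\}$, with $d\sigma\ne0$. For a basis $e_a$ of tangent vectors of $D$, with images $e^*_{a\,i}=g_{ij}e_a^j$, define
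\begin{equation}
B_{ab}=\frac{\partial^2u}{\partial x^i\partial x^j}\,e_a^ie_b^j,\qquad
B^*_{ab}=\frac{\partial^2\sigma}{\partial y_i\partial y_j}\,e^*_{a\,i}e^*_{b\,j}.
\end{equation}
These are the second fundamental forms of $D$ and $D^*$. Each vanishes identically exactly when its surface is flat, that is, a piece of a hyperplane. The following statements are proved in Appendix B.

\medskip
\noindent(i) As a function of the state, $\sigma$ vanishes on $D$ to order exactly $m+1$, and
\begin{equation}
R=\frac{m}{2(m+1)}\,\frac{h^{ab}B^*_{ab}}{\sigma}+O(u^{-m}).
\label{lawA}
\end{equation}
(ii) If $D^*$ is flat, every pole of order higher than one cancels, and
\begin{equation}
R=-\frac m2\,\frac{h^{ab}B_{ab}}{u}+O(1).
\label{lawB}
\end{equation}
(iii) If both $D$ and $D^*$ are flat, then $R$ is analytic across $D$ and the whole Riemann tensor is bounded in an orthonormal frame. Conversely, if $h$ is definite and $R_{ijkl}R^{ijkl}$ is bounded near the point, then both surfaces are flat there.
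\medskip

The metric $h$ is definite wherever $D$ borders a stable region. For one charge it is always definite, and $R_{ijkl}R^{ijkl}=R^2$. In that case, apart from isolated points of the line, the order of the pole of $R$ can only be $m+1$, 1 or 0. The alternatives are listed in table~\ref{tab}. Note that a line is straight in the variables $(-1/T,\Phi/T)$ exactly when it is straight in $(T,\Phi)$.

\begin{table}[h]
\caption{Shape of the Davies line and behaviour of the curvature, for one charge}
\label{tab}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Intensive plane & Extensive plane & Curvature & Example\\
\hline
curved & any & pole of order $m+1$ & RN-AdS\\
straight & curved & simple pole & Myers-Perry, Ruppeiner\\
straight & straight & regular & Myers-Perry, Weinhold\\
\hline
\end{tabular}
\end{table}

At a simple zero of $\det g$ the only other possibility is that $h$ degenerates, as it does at a van der Waals critical point. Appendix B shows that $(\det g)^2R$ then has a nonzero limit if $g$ is semidefinite at the point. For one charge this is automatic, so all simple zeros are covered.

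We now express (\ref{lawA}) in thermodynamic terms for the Ruppeiner metric. By (\ref{diff}),
\begin{equation}
ds^2=\frac{dT\,dS+d\Phi_a\,dQ_a}{T}=\frac{E\,dS^2+K_{ab}\,d\Phi_ad\Phi_b}{T}.
\end{equation}
An ordinary Davies point therefore satisfies our assumptions, with $m=1$ and $h_{ab}=K_{ab}/T$. Choose
\begin{equation}
\sigma=1-\frac{T_D(\Phi)}{T}=1+y_0\,T_D(-y_a/y_0)=\frac{\epsilon}{1+\epsilon}.
\end{equation}
Its Hessian with respect to $y$ is the quadratic form $-T^{-1}\partial_a\partial_bT_D\,d\Phi_ad\Phi_b$. Hence $h^{ab}B^*_{ab}=-L$, and on both branches
\begin{equation}
R=-\frac{L}{4\epsilon}+O(|\epsilon|^{-1/2}).
\label{Rlaw}
\end{equation}
Eliminating $L$ between (\ref{PDlaw}) and (\ref{Rlaw}) gives our central relation. \emph{Near every ordinary Davies point with finite $C_Q$, and for any number of charges,}
\begin{equation}
\boxed{\;\Pi-1=8\,R\,C_Q\left(\frac{T}{T_D}-1\right)^2+O(|\epsilon|^{3/2})\;}
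\label{main}
\end{equation}
where $RC_Q$ may be evaluated on either branch. Both sides are of order $\epsilon$ when $L\neq0$. In that case, and if $K$ is positive definite, $\Pi$ exceeds unity near $T_D$ precisely when $R\to+\infty$. The combination $RC_V(1-T/T_c)^2$ was introduced by Wei, Liu and Mann \cite{WLM}, who found that it tends to a constant of magnitude $1/8$ along the coexistence curve at a van der Waals critical point. Eq.~(\ref{main}) shows what the corresponding combination measures along the Davies line.

Let us first apply these results to RN-AdS in $d\geq4$ dimensions. With $\phi^2=2(d-3)\Phi^2/(d-2)$ one has \cite{BR}
\begin{equation}
T=\frac{(d-1)r^2+(d-3)(1-\phi^2)}{4\pi r},\qquad S\propto r^{d-2},\qquad Q\propto\phi\, r^{d-3}.
\end{equation}
Thus $T_D\propto\sqrt{1-\phi^2}$, and on the Davies line $C_Q=(d-2)S(1-\phi^2)/[(d-3)\phi^2]$. Eqs.~(\ref{PDone}) and (\ref{main}) give
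\begin{equation}
\Pi\simeq1+\frac{2\epsilon}{\phi^2},\qquad R\simeq\frac{d-3}{4(d-2)\,S\,(1-\phi^2)\,\epsilon}.
\label{RNd}
\end{equation}
This can be checked against the four dimensional curvature of \cite{ABP,BGR}, which in the variables (\ref{RN}) is
\begin{equation}
R=\frac{9(1-\Phi^2-r^2)(\Phi^2+3r^2)}{\pi(1-\Phi^2+3r^2)(3r^2-1+\Phi^2)^2}.
\end{equation}
Near the Davies line $(3r^2-1+\Phi^2)^2\simeq8(1-\Phi^2)^2\epsilon$. So $R\simeq3/[8\pi(1-\Phi^2)^2\epsilon]$, which is (\ref{RNd}) for $d=4$.

Next consider the four dimensional Kerr-Newman-AdS black hole, whose thermodynamic curvature was studied in \cite{SSS}. We let $M$, $J$ and $Q$ all fluctuate, and take the angular velocity in the range $|\Omega|<1$. Appendix C shows that there is exactly one Davies point for each $|\Phi|<1$, and none for $|\Phi|\geq1$. It also shows that this point is an ordinary minimum of the temperature, with $L<0$. By (\ref{Rlaw}) the curvature has a double pole at every point of the Davies surface, and $R\to+\infty$ from both sides. By (\ref{PDlaw}), $\Pi>1$ just above $T_D$ whenever $(\Omega,\Phi)\neq(0,0)$. The three dimensional curvature itself need not be computed.

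Finally, take any analytic family of asymptotically flat vacuum black holes with one angular momentum. Scale invariance gives $S(\mu M,\mu^kJ)=\mu^kS(M,J)$, with $k=(d-2)/(d-3)$. A Davies line with $J\neq0$ is then a scaling orbit, $u=J-j_DM^k=0$, which is curved. The ratio $\Omega/T$ is constant along it, so $D^*$ is straight and (ii) applies. The tangent vector $e=(M,kJ)$ has image $e^*=(-(k-1)/T,0)$. Hence
\begin{equation}
h(e,e)=-\frac{(k-1)M}{T},\qquad B(e,e)=-k(k-1)J .
\end{equation}
At fixed $J$ we have $u\simeq-(kJT/M)(S-S_D)$, and (\ref{lawB}) becomes
\begin{equation}
R=\frac{m}{2\,[S-S_D(J)]}+O(1).
\label{vac}
\end{equation}
For Myers-Perry black holes with $d\geq6$ the exact result is $R=-(1-3\zeta)/[S(1-\zeta^2)]$, with $\zeta=S_D^2/S^2$ \cite{AP}. It has this residue with $m=1$. In the Weinhold variables $(S,J)$ the same orbit is straight, so (iii) applies, consistently with the flatness found in \cite{AP}. That flatness, combined with the conformal relation between the two curvatures \cite{Dolan}, gives an independent check of (\ref{vac}).

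\section{Discussion}

The Ehrenfest analysis and the geometric analysis of a Davies point measure the same thing, namely the bending $L$ of the Davies surface in the space of intensive variables. It fixes the first correction to the PD ratio through (\ref{PDlaw}) and the leading pole of the curvature through (\ref{Rlaw}). The resulting relation (\ref{main}) makes no reference to the dimension, the matter content or the theory of gravity.

This replaces both conclusions of \cite{BGR} by general statements. The PD ratio of RN-AdS does exceed unity at a finite distance from the divergence. Near $T_D$ the excess is due to the concavity of $T_D(\Phi)$, and no freezing is involved. The curvature of RN-AdS does diverge with the heat capacity. In general, however, a divergent heat capacity allows the three behaviours in table~\ref{tab}, and the shapes of two curves decide between them.

Since only the first law was used, the results also hold for divergences of $C_Q$. One replaces $(M,Q,\Phi)$ by $(H,\Phi,-Q)$, in the metric as well, in the spirit of \cite{BN,MM}.

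The analysis has some limits. It requires an analytic fundamental relation, and so does not describe critical points dominated by fluctuations. It excludes extremal states, and multiple zeros of $\det g$ at which (\ref{hyp}) fails or $h$ degenerates. For several charges the traces in (\ref{lawA}) and (\ref{lawB}) may vanish on a curved surface, which is why the converse in (iii) refers to the full Riemann tensor. Lastly, the coefficient in (\ref{main}) belongs to the definition (\ref{PD}) and to pairs with equal $(T,\Phi)$.

\section*{Appendix A}

Here we derive (\ref{PDlaw}). For any two states, (\ref{chi}) gives the exact identities
\begin{align}
\Delta\chi_{TT}\,\Delta\chi_{ab}-\Delta\chi_{Ta}\,\Delta\chi_{Tb}&=-\frac{\Delta E\,\Delta K_{ab}+\Delta A_a\,\Delta A_b}{E_1E_2},\\
\Delta\chi_{Ta}&=\frac{F_a}{E_1E_2},\qquad F_a=A_{a,1}\,\Delta E-E_1\,\Delta A_a .
\end{align}
Therefore
\begin{equation}
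\Pi-1=-E_1E_2\,\frac{K^{ab}(\Delta E\,\Delta K_{ab}+\Delta A_a\,\Delta A_b)}{K^{ab}F_aF_b}.
\label{A1}
\end{equation}
Take both states at the same $\Phi$, with $S_i=S_D+\delta_i$, and let $\delta=\max|\delta_i|$. Every difference in (\ref{A1}) is $\delta_2-\delta_1$ times an analytic function of $(\delta_1,\delta_2)$. Using (\ref{TD}),
\begin{align}
\Delta E\,\Delta K_{ab}+\Delta A_a\,\Delta A_b&=(\delta_2-\delta_1)^2\big[-\dot E\,\partial_a\partial_bT_D+O(\delta)\big],\nonumber\\
F_a&=(\delta_2-\delta_1)\big[\dot EA_a+O(\delta)\big],\\
E_1E_2&=\delta_1\delta_2\big[\dot E^2+O(\delta)\big].\nonumber
\end{align}
At the Davies point $K^{ab}A_aA_b=T_D/C_Q\neq0$. So $\Pi$ is analytic in $(\delta_1,\delta_2)$, and
\begin{equation}
\Pi-1=\delta_1\delta_2\left[\frac{\dot E\,C_QL}{T_D}+O(\delta)\right].
\label{A2}
\end{equation}
By (\ref{fold}) there is an analytic coordinate $w$ along the isopotential such that $\epsilon=\pm w^2$. The two states of equal temperature are $w$ and $-w$, and for them $\dot E\,\delta_1\delta_2=-2T_D\epsilon+O(w^3)$. Eq.~(\ref{A2}) becomes $\Pi-1=-2C_QL\epsilon+O(w^3)$. Since $\Pi$ is unchanged when the states are exchanged, it is even in $w$. The remainder is therefore $O(w^4)$, which proves (\ref{PDlaw}).

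Now take one charge, with $Q\neq0$ and $A\neq0$, and any analytic path that crosses the Davies line transversally at parameter $\delta=0$. The paths of fixed charge in \cite{BGR} are of this type. Each $f\in\{C_\Phi,\beta,\kappa\}$ has a simple pole, with some residue $\rho_f$, so
\begin{equation}
\Delta f=-\frac{\delta_2-\delta_1}{\delta_1\delta_2}\,\big[\rho_f+O(\delta_1\delta_2)\big].
\end{equation}
From (\ref{chi}), $\rho_C\rho_\kappa=TQ\rho_\beta^2$ at the Davies point. With $T$ and $Q$ evaluated there, it follows that $\Delta C_\Phi\Delta\kappa/[TQ(\Delta\beta)^2]=1+O(\delta_1\delta_2)$.

\section*{Appendix B}

Here we prove statements (i)--(iii). For a Hessian metric the Christoffel symbols of the first kind are $\frac12\psi_{ijk}$, where $\psi_{ijk}$ are the third derivatives with respect to $x$. Fourth derivatives cancel from the Riemann tensor, leaving the standard formula \cite{Totaro}
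\begin{equation}
R_{ijkl}=\tfrac14\,g^{pq}\left(\psi_{ilp}\psi_{jkq}-\psi_{ikp}\psi_{jlq}\right).
\label{B1}
\end{equation}

Extend the $e_a$ to analytic vector fields tangent to all level sets of $u$, and use them to extend $h_{ab}$ and $B_{ab}$ off $D$. Since $h$ is invertible, there is a unique analytic field $v$ with $v(u)=1$ and $g(v,e_a)=0$. Put $\lambda=g(v,v)$. Then
\begin{equation}
g(v,\cdot)=\lambda\,du,\qquad g^{-1}=\lambda^{-1}v\otimes v+h^{ab}e_a\otimes e_b ,
\label{B2}
\end{equation}
and by (\ref{hyp}) $\lambda$ is $u^m$ times a nonvanishing function. Subscripts $v,a,b,\dots$ will denote tensor components in this frame.

For any vector field $X$ we have $X(\lambda)=\psi_{Xvv}+2g(\partial_Xv,v)$, and the last term is $O(\lambda)$ by (\ref{B2}). Since $e_a(u)=0$, this gives
\begin{equation}
\psi_{vvv}=\frac{m\lambda}{u}\,[1+O(u)],\qquad \psi_{vva}=O(\lambda).
\label{B3}
\end{equation}
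Let $P_{ab}=R_{vavb}/\lambda$. From (\ref{B1}) and (\ref{B2}),
\begin{equation}
P_{ab}=\frac{\psi_{vva}\psi_{vvb}-\psi_{vvv}\psi_{vab}}{4\lambda^2}+\frac{h^{cd}(\psi_{vac}\psi_{vbd}-\psi_{vvc}\psi_{abd})}{4\lambda}.
\label{B4}
\end{equation}
Let $\omega=\max_{a,b}|\psi_{vab}|$. Inserting (\ref{B3}) in (\ref{B4}) and in the other components of (\ref{B1}), we obtain
\begin{align}
P_{ab}&=-\frac{m\,\psi_{vab}}{4u\lambda}\,[1+O(u)]+O\!\left(1+\frac{\omega^2}{|\lambda|}\right),\nonumber\\
R_{vabc}&=O(\omega),\qquad R_{abcd}=O\!\left(1+\frac{\omega^2}{|\lambda|}\right).
\label{B5}
\end{align}
With indices $a,b,\dots$ raised by $h$, the two invariants are
\begin{align}
R&=2h^{ab}P_{ab}+h^{ac}h^{bd}R_{abcd},\label{B6}\\
R_{ijkl}R^{ijkl}&=4P_{ab}P^{ab}+4\lambda^{-1}R_{vabc}R_v{}^{abc}+R_{abcd}R^{abcd}.\label{B7}
\end{align}
It remains to identify $\psi_{vab}$.

\medskip
\noindent\emph{Proof of (i).} The covectors $e_a^*$ are independent because $h$ is invertible, so $D^*$ is indeed a hypersurface. On $D$ the nonzero vector $n^i=\partial\sigma/\partial y_i$ is annihilated by all of them. Hence $n=cv$ there, with $c\neq0$. By (\ref{B2}), $v(\sigma)=g(n,v)=\lambda\,[c+O(u)]$. Integrating along $v$ from $D$,
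\begin{equation}
\sigma=\frac{c\,u\lambda}{m+1}\,[1+O(u)].
\label{B8}
\end{equation}
Next differentiate $\sigma(y(x))=0$ twice along $D$. This gives $B^*_{ab}+\psi_{nab}+g(n,\partial_{e_a}e_b)=0$. The last term vanishes because $g(v,\cdot)=0$ on $D$. Thus $B^*_{ab}=-c\,\psi_{vab}$ on $D$, and (\ref{B5}) and (\ref{B8}) yield
\begin{equation}
P_{ab}=\frac{m}{4(m+1)}\,\frac{B^*_{ab}}{\sigma}+O(u^{-m}).
\label{B9}
\end{equation}
Since $R_{abcd}=O(u^{-m})$, eq.~(\ref{lawA}) follows from (\ref{B6}).

\medskip
\noindent\emph{Proof of (ii).} If $D^*$ is flat we may take $\sigma=n^iy_i+\text{const}$, with $n$ a constant vector. As a function of $x$, $\sigma$ then has gradient $g_{ij}n^j$ and Hessian $\psi_{ijk}n^k$. Multiplying $u$ by a nonvanishing function changes $h^{ab}B_{ab}/u$ only by a bounded term. By (\ref{B8}) we may therefore choose $u$ and the sign of $\sigma$ so that $\sigma=u^{m+1}$ exactly, and we construct the frame from this $u$.

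Now $g(n,\cdot)=(m+1)u^m\,du$. So $n$ is orthogonal to the $e_a$ throughout the neighbourhood, and $n=cv$ with $c\lambda=(m+1)u^m$. Evaluating the Hessian of $u^{m+1}$ on $e_a,e_b$ gives $c\,\psi_{vab}=(m+1)u^mB_{ab}$, that is,
\begin{equation}
\psi_{vab}=\lambda B_{ab}.
\end{equation}
Hence $\omega=O(\lambda)$, and (\ref{B5}) becomes
\begin{equation}
P_{ab}=-\frac m4\,\frac{B_{ab}}{u}+O(1),\qquad R_{vabc}=O(\lambda),\qquad R_{abcd}=O(1).
\label{B10}
\end{equation}
This proves (\ref{lawB}).

\medskip
\noindent\emph{Proof of (iii).} If $D$ is flat as well, then $B_{ab}=O(u)$. Choose the $e_a$ orthonormal and replace $v$ by $v/\sqrt{|\lambda|}$. The components of the Riemann tensor are then $\pm P_{ab}$, $R_{vabc}/\sqrt{|\lambda|}$ and $R_{abcd}$, all bounded by (\ref{B10}). The scalar $R$ is an analytic function divided by a power of $u$. Being bounded, it is analytic.

For the converse, let $h$ be definite. By (\ref{B5}) the last two terms of (\ref{B7}) are $O(u^{-2m})$. By (\ref{B9}) the first term grows like $u^{-2m-2}$ at any point where $B^*\neq0$. Boundedness therefore forces $B^*\equiv0$, so $D^*$ is flat. Then (\ref{B10}) holds. The last two terms of (\ref{B7}) are bounded, while the first grows like $u^{-2}$ wherever $B\neq0$. So $D$ is flat too.

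\medskip
Finally, suppose that $\det g$ has a simple zero at a point $p$ where $h$ is degenerate. A simple zero implies that the kernel of $g$ is a line, and degeneracy of $h$ means that this line is tangent to $D$. Take instead fields $e_a$ spanning a complement of the kernel, and a nonvanishing field $v$ orthogonal to them. Let $\tilde h_{ab}=g(e_a,e_b)$, which is invertible.

Eqs.~(\ref{B4}) and (\ref{B6}) hold with $\tilde h$ in place of $h$. The function $\lambda=g(v,v)$ has a simple zero on $D$, $R_{abcd}=O(\lambda^{-1})$, and $\psi_{Xvv}=X(\lambda)$ on $D$. At $p$ we have $v(\lambda)=0$, so the $e_a(\lambda)$ are not all zero, and
\begin{equation}
\lambda^2R\to\tfrac12\,\tilde h^{ab}\,e_a(\lambda)\,e_b(\lambda).
\end{equation}
If $g$ is semidefinite at $p$, then $\tilde h$ is definite and this limit is nonzero.

\section*{Appendix C}

Here we prove the statements about the Kerr-Newman-AdS black hole. With $z=S/\pi$, the mass formula of \cite{CCK} can be written as
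\begin{equation}
M^2=M_0^2+bJ^2,\qquad M_0=\frac{\sqrt z}{2}\left(1+z+\frac{Q^2}{z}\right),\qquad b=1+\frac1z .
\end{equation}
Put $\nu=1-\Omega^2\in(0,1]$. From $\Omega=\partial M/\partial J$ and $\Phi=\partial M/\partial Q$ we get
\begin{equation}
\gamma\equiv\frac{M_0}{M}=\sqrt{\frac{1+\nu z}{1+z}},\qquad Q=\frac{\Phi\sqrt z}{\gamma},\qquad J=\frac{\Omega M_0}{b\gamma}.
\label{C1}
\end{equation}
The enthalpy $H=M-\Omega J-\Phi Q=\gamma M_0-\Phi Q$ is therefore
\begin{equation}
H=\frac12\sqrt z\,\sqrt{1+z}\,\sqrt{1+\nu z}\,\left(1-\frac{\Phi^2}{1+\nu z}\right).
\label{C2}
\end{equation}
The Davies points are the positive zeros of $H_{zz}$.

The function (\ref{C2}) is analytic in $z$ off the negative real axis. It has at worst inverse square root singularities on that axis, and grows like $|z|^{3/2}$. Cauchy's formula then gives
\begin{equation}
H_{zz}=-\frac2\pi\int_0^\infty\frac{\varrho(s)\,ds}{(z+s)^3},\qquad \varrho(s)=\operatorname{Im}H(-s+i0),
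\label{C3}
\end{equation}
where
\begin{equation}
\varrho(s)=\frac12\,|s(1-s)(1-\nu s)|^{1/2}\left(1-\frac{\Phi^2}{1-\nu s}\right)\times
\begin{cases}+1,&0<s<1,\\0,&1<s<1/\nu,\\-1,&s>1/\nu.\end{cases}
\end{equation}
If $|\Phi|\geq1$, then $\varrho\leq0$ and $H_{zz}>0$, so there is no Davies point.

If $|\Phi|<1$, then $\varrho\geq0$ below $s_0=\min\{1,(1-\Phi^2)/\nu\}$ and $\varrho\leq0$ above it. At a zero of (\ref{C3}) we may write
\begin{equation}
H_{zzz}=\frac6\pi\int_0^\infty\frac{\varrho(s)}{(z+s)^3}\left[\frac1{z+s}-\frac1{z+s_0}\right]ds>0 .
\end{equation}
Every zero thus has $\dot E>0$, and so there is at most one. A zero exists because $H\simeq\frac12(1-\Phi^2)z^{1/2}$ is concave for small $z$, while $H\simeq\frac12\sqrt\nu\,z^{3/2}$ is convex for large $z$. The temperature $H_z/\pi$ is positive, since all factors in (\ref{C2}) are positive and nondecreasing and $\sqrt z$ has positive derivative.

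It remains to find the sign of $L$. We have $(\partial\Omega/\partial J)_{S,Q}=b\gamma^3/M_0$ and $(\partial\Phi/\partial Q)_{S,\Omega}=\gamma/\sqrt z$. These are a diagonal entry of $K^{-1}$ and its Schur complement. Hence $K$ is positive definite and
\begin{equation}
\det K=\frac{M_0\sqrt z}{b\gamma^4},\qquad M_0=\frac{\sqrt z}{2}\left(1+z+\frac{\Phi^2}{\gamma^2}\right).
\end{equation}
As $z$ grows at fixed $(\Omega,\Phi)$, $b$ decreases, $\gamma$ does not increase and $M_0$ increases. Therefore $\partial_S\ln\det K>0$. Together with $\dot E>0$, eq.~(\ref{L}) gives $L<0$.

The same monotonicity in (\ref{C1}) shows that $A=-(\dot J,\dot Q)$ is nonzero unless $\Omega=\Phi=0$. Away from that point, (\ref{heat}) shows that the heat capacity at fixed $(J,Q)$ is finite and positive on the Davies surface. Eq.~(\ref{PDlaw}) then gives $\Pi>1$ for small $\epsilon>0$.

\begin{thebibliography}{99}
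\bibitem{Davies} P.~C.~W.~Davies, Proc. Roy. Soc. Lond. A {\bf 353} (1977) 499.
\bibitem{HP} S.~W.~Hawking and D.~N.~Page, Commun. Math. Phys. {\bf 87} (1983) 577.
\bibitem{BGR} R.~Banerjee, S.~Ghosh and D.~Roychowdhury, Phys. Lett. B {\bf 696} (2011) 156, arXiv:1008.2644.
\bibitem{Jackle} J.~J\"ackle, Rep. Prog. Phys. {\bf 49} (1986) 171.
\bibitem{BMR} R.~Banerjee, S.~K.~Modak and D.~Roychowdhury, arXiv:1106.3877.
\bibitem{BR} R.~Banerjee and D.~Roychowdhury, arXiv:1109.2433.
\bibitem{Univ} \emph{The universal Ehrenfest scheme on black holes}, Mod. Phys. Lett. A (2015), doi:10.1142/S0217732315501874.
\bibitem{Ali} M.~S.~Ali, A.~Mondal and S.~G.~Ghosh, arXiv:2601.01814.
\bibitem{Panah} B.~Eslam Panah, B.~Hamil and M.~E.~Rodrigues, arXiv:2603.14159.
\bibitem{MSM} A.~Mandal, S.~Samanta and B.~R.~Majhi, arXiv:1608.04176.
\bibitem{KOK} O.~Kaburaki, I.~Okamoto and J.~Katz, Phys. Rev. D {\bf 47} (1993) 2234.
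\bibitem{Wein} F.~Weinhold, J. Chem. Phys. {\bf 63} (1975) 2479.
\bibitem{Rupp} G.~Ruppeiner, Phys. Rev. A {\bf 20} (1979) 1608; Rev. Mod. Phys. {\bf 67} (1995) 605.
\bibitem{ABP} J.~E.~{\AA}man, I.~Bengtsson and N.~Pidokrajt, Gen. Rel. Grav. {\bf 35} (2003) 1733.
\bibitem{BN} A.~Bravetti and F.~Nettel, arXiv:1208.0399.
\bibitem{MM} S.~A.~H.~Mansoori and B.~Mirza, Eur. Phys. J. C {\bf 74} (2014) 2681.
\bibitem{Dolan} B.~P.~Dolan, arXiv:1504.02951.
\bibitem{ZZZ} S.-H.~Zhang, J.-F.~Zhang and X.~Zhang, arXiv:2609.31144.
\bibitem{AP} J.~E.~{\AA}man and N.~Pidokrajt, arXiv:hep-th/0510139.
\bibitem{KK} M.~Kossowski and M.~Kriele, Proc. Roy. Soc. Lond. A {\bf 444} (1994) 297. For the statement and related references see Theorem 1 of E.~Aguirre, V.~Fern\'andez and J.~Lafuente, J. Geom. Phys. {\bf 57} (2007) 1541, arXiv:math/0609838.
\bibitem{NO} N.~Nakajima and T.~Ohmoto, arXiv:2011.11219.
\bibitem{XX} L.-Z.~Xia and L.~Xu, arXiv:2611.14031.
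\bibitem{WLM} S.-W.~Wei, Y.-X.~Liu and R.~B.~Mann, Phys. Rev. Lett. {\bf 123} (2019) 071103; arXiv:1909.03887.
\bibitem{SSS} A.~Sahay, T.~Sarkar and G.~Sengupta, arXiv:1002.2538; arXiv:1004.1625.
\bibitem{Totaro} B.~Totaro, Int. J. Math. {\bf 15} (2004) 369.
\bibitem{CCK} M.~M.~Caldarelli, G.~Cognola and D.~Klemm, Class. Quant. Grav. {\bf 17} (2000) 399.
\end{thebibliography}

\end{document}
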